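\documentclass[english]{smfart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}

\title[Coaction formula for Euler and Feynman integrals]{Coaction formula for Euler integrals and for Feynman integrals at any loop order}
\author{Claude}
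\date{Autonomous unpublished manuscript}
\alttitle{Formule de coaction pour les int\'egrales d'Euler et de Feynman}

\begin{document}

\begin{abstract}
We prove the formula conjectured by Abreu, Britto, Duhr, Gardi and Matthew for the coaction on the Laurent expansion of an Euler integral, for arbitrary polynomials in any number of variables. We also show that the coaction on dimensionally regularised Feynman integrals is diagrammatic at every loop order: its first entries are integrals of contracted graphs and its second entries are cuts, or limits of cuts if the masses are special. These identities hold between periods of mixed Hodge structures, which need not be polylogarithmic.
\end{abstract}

\begin{altabstract}
Nous d\'emontrons la formule de coaction conjectur\'ee par Abreu, Britto, Duhr, Gardi et Matthew pour les int\'egrales d'Euler en toute dimension. Nous montrons aussi que la coaction sur les int\'egrales de Feynman s'exprime, quel que soit le nombre de boucles, \`a l'aide de graphes contract\'es et de coupures ou de leurs limites.
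\end{altabstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjecture and the case of one variable}

Multiple polylogarithms carry a coaction $\Delta$, due to A.~Goncharov \cite{Gon} and F.~Brown \cite{Bro}, whose second factor is read modulo $2\pi i$. Let $f_1,\dots,f_r$ be polynomials in $n$ variables, $\Phi=f_1^{s_1}\cdots f_r^{s_r}$, and let $\omega$ be a rational $n$-form with poles along the zeros of the $f_i$. The Laurent coefficients at $s=0$ of an \emph{Euler integral} $\int_\gamma\Phi\omega$ are often multiple polylogarithms. S.~Abreu, R.~Britto, C.~Duhr and E.~Gardi propose in \cite{ABDG1} that the coactions of all these coefficients add up to one finite formula
\begin{equation}\label{master}
\Delta\int_\gamma\Phi\omega=\sum_i\int_\gamma\Phi\omega_i\otimes\int_{\gamma_i}\Phi\omega
\end{equation}
for suitable \emph{master integrands} $\omega_i$ and \emph{master contours} $\gamma_i$. With J.~Matthew they give an explicit form of the conjecture in \cite{ABDGM1}:
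\begin{equation}\label{explicit}
\Delta\int_\gamma\Phi\omega=\sum_{i,j}(C^{-1})_{ij}\int_\gamma\Phi\omega_i\otimes\int_{\gamma_j}\Phi\omega .
\end{equation}
Here the $\omega_i$ form a basis of twisted cohomology, and $C$ is the matrix, assumed invertible, of their intersection numbers with the \emph{canonical forms} of the contours $\gamma_j$. F.~Brown and C.~Dupont prove the conjecture for $n=1$, that is for Lauricella functions, in \cite{BD2}.

\subsection{Several variables and several loops}

Now let $n$ be arbitrary. Formula \eqref{explicit} is tested on the first orders of the expansion in \cite{ABDGM1}, and R.~Britto, S.~Mizera, C.~Rodriguez and O.~Schlotterer study it on configuration spaces of points on the line \cite{BMRS}. For Feynman integrals, \eqref{master} is expected to be \emph{diagrammatic}: each $\omega_i$ should belong to a contracted graph, and $\gamma_i$ should cut the propagators of that graph. This is conjectured for one loop in \cite{ABDG2} and, on the basis of two-loop examples, for several loops in \cite{ABDGM2}. M.~Tapu\v{s}kovi\'c computes the motivic coaction of one-loop graphs in integer dimension in \cite{Tap}.

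F.~Brown, C.~Dupont, J.~Fres\'an and M.~Tapu\v{s}kovi\'c have announced in lectures a motivic Galois theory for the expansions of algebraic Mellin transforms. Our Lemma \ref{linear} is a Hodge-theoretic form of their starting point. It gives a finite coaction whose second entries are de Rham periods, whereas the conjectures ask for integrals over prescribed contours.

In this article we prove \eqref{explicit} for arbitrary polynomials, and on any smooth variety (Theorem \ref{thEuler}). We show that master integrands and contours satisfying \eqref{master} always exist (Corollary \ref{cormaster}). Finally we obtain the diagrammatic coaction for any number of loops (Theorem \ref{thFeynman}). Its second entries are cuts for general internal masses, and limits of cuts for arbitrary masses. The link between de Rham projection and canonical forms comes from \cite{BD1,BD3}; we show that the twist by $\Phi$ does not deform it. The diagrammatic structure comes from a vanishing theorem for cuts (Proposition \ref{vanishing}) and from nearby cycles in the masses.

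Two conventions fix the scope of these results. The coaction is not known to be well defined on complex numbers, so, as in \cite{BD2}, the identities concern lifts of the Laurent coefficients. We use their natural lifts to periods of mixed Hodge structures. Feynman integrals are taken in the Baikov representation, as in \cite{MM}; in particular the Gram matrix of the independent external momenta is invertible.

\subsection{Two examples}

Suppose that $f_1=x$, $f_2=y$ and that $f_3,\dots,f_r$ define rational plane curves, with any singularities and any mutual position. The second cohomology group of the complement is then of type $(2,2)$. By Corollary \ref{span} there are contours for which $C$ is invertible, and \eqref{explicit} holds.

The two-loop sunrise integral with three general masses involves an elliptic curve and is not polylogarithmic. Theorem \ref{thFeynman} writes its coaction in terms of sunrise integrals and products of two tadpoles, paired with cuts of three and of two propagators.

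\section{Hodge periods and twisted cohomology}

In this section we recall the coaction on periods of mixed Hodge structures and define the projection which plays the role of reduction modulo $2\pi i$. We then introduce the variations generated by the logarithms of the $f_i$ and use them to put mixed Hodge structures on twisted cohomology.

\subsection{Hodge periods}

We use the following notation.
\begin{itemize}
\item $G$ is the group of complex points of the Tannaka group of graded-polarisable mixed Hodge structures over $\Q$. It acts on every $V_\C$, compatibly with morphisms and tensor products.
\item $\chi$ is the character of $G$ on $\Q(-1)$, and $G^1:=\ker\chi$.
\item $V_\C=\bigoplus I^{p,q}$ is Deligne's bigrading \cite[Theorem 2.13]{CKS}. It splits $F$ and $W$, is functorial, and is compatible with tensor products. We say that the elements of $\bigoplus_qI^{p,q}$ have \emph{degree} $p$.
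\item $h(\lambda)\in G$, for $\lambda\in\C^*$, acts by $\lambda^p$ in degree $p$. Thus $\chi(h(\lambda))=\lambda$.
\end{itemize}

\begin{de}
A \emph{Hodge period} is a function $P(g)=\gamma(g\omega)$ on $G$, where $V$ is a mixed Hodge structure, $\omega\in V_\C$ and $\gamma\in V_\C^\vee$. Its numerical value is $P(1)$. Let $\cP$ be the algebra of these functions and $\cA$ the algebra of their restrictions to $G^1$. The \emph{coaction} is
\[\Delta:\cP\to\cP\otimes\cA,\qquad(\Delta P)(g,u):=P(gu).\]
We say that $P$ is \emph{effective} if $P(h(\lambda)u)$ is a polynomial in $\lambda$ for every $u\in G^1$. Its value at $\lambda=0$ then defines $\pr P\in\cA$. We apply $\Delta$ and $\pr$ to series coefficient by coefficient.
\end{de}

\begin{Rem}
The lift of $2\pi i$ is $\mathbb L:=2\pi i\,\chi$. It satisfies $\Delta\mathbb L=\mathbb L\otimes1$ and $\pr\mathbb L=0$. If $V$ is of Hodge--Tate type with weights $\geq0$, then $\pr$ composes $\gamma$ with the projection onto $W_0V_\C$ along $F^1$. This is the de Rham projection of \cite{Bro,BD1}. On the lifts of multiple polylogarithms, $\Delta$ is therefore the coaction of Goncharov and Brown and $\pr$ is reduction modulo $2\pi i$.
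\end{Rem}

\subsection{Logarithmic variations}

Put $s=(s_1,\dots,s_r)$, $\sigma_i=2\pi i\,s_i$ and $t_i=e^{\sigma_i}$. Let $\Lambda=\Q[[\sigma]]$, with maximal ideal $\mathfrak m$, and let $K$ be the fraction field of $\C[[s]]$. We identify each line $\Q\sigma_i$ with $\Q(1)$. Then $\Lambda/\mathfrak m^k$ is a mixed Hodge structure, and $G$ acts on $\C[[s]]$ and $K$ by $g\,s_i=\chi(g)^{-1}s_i$. In particular $G^1$ acts trivially.

\begin{de}
Let $f_1,\dots,f_r$ be invertible functions on a smooth variety $X$. For $k\geq1$ we denote by $\cL_k$ the bundle $\mathcal O_X[s]/(s)^k$ with the connection $d+\sum s_i\,df_i/f_i$ and the rational structure $\Phi^{-1}\cdot\Lambda/\mathfrak m^k$. The step $W_{-2p}$ is generated by $(s)^p$, and $F^{-p}$ consists of the polynomials of degree $\leq p$ in $s$. We write $\check\cL_k$ for the same object attached to the $f_i^{-1}$.
\end{de}

This is the logarithmic variation of A.~Beilinson and P.~Deligne \cite{BeD}. It is a symmetric power of a Kummer variation, hence admissible. Its weight-graded pieces are sums of $\Q(p)$ with $0\leq p<k$. Multiplication is a morphism of variations $\check\cL_k\otimes\cL_k\to\Lambda/\mathfrak m^k$.

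We use the following results of M.~Saito \cite{Sai}.
\begin{enumerate}
\item[(S1)] Admissible variations on a smooth variety are, up to shift, the smooth mixed Hodge modules. The six operations, nearby cycles and vanishing cycles lift to mixed Hodge modules.
\item[(S2)] Let $R$ be a simple normal crossing divisor in a smooth projective variety $Y$. The Hodge filtration on the cohomology of $Y\smallsetminus R$ with coefficients in a unipotent admissible variation $\mathcal V$ is induced by the filtered complex $\Omega^\bullet_Y(\log R)\otimes\overline{\mathcal V}$, where $\overline{\mathcal V}$ is the canonical extension.
\item[(S3)] If $i$ is the inclusion of $0$ in $\mathbb A^1$, there is a triangle $i^!\to\phi_1\xrightarrow{\mathrm{Var}}\psi_1(-1)\xrightarrow{+1}$, where the index $1$ denotes the unipotent part. The logarithm of monodromy on $\psi_1$ is $\mathrm{Var}\circ\mathrm{can}$.
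\end{enumerate}
Suppose that $R\cup A$ has simple normal crossings. Applying (S2) to $Y$ and to the intersections of the components of $A$ gives the same statement for cohomology relative to $A$, with the complex $\Omega_Y^\bullet(\log(R\cup A))(-A)\otimes\overline{\mathcal V}$. The canonical extension of $\cL_k$ is $\mathcal O_Y[s]/(s)^k$, since the residues there are nilpotent.

\subsection{Twisted cohomology and twisted cycles}

Let $U$ be smooth and connected of dimension $n$, with invertible functions $f_1,\dots,f_r$. Write $U=Y\smallsetminus D$, with $Y$ smooth projective and $D$ a simple normal crossing divisor. To each component $D_a$ we attach the linear form $\ell_a=\sum_i\operatorname{ord}_{D_a}(f_i)s_i$. Let $R$ be the union of the components with $\ell_a\neq0$, let $\ell$ be the product of these forms, and let $A$ be the union of the other components. The $f_i$ are invertible on $Y\smallsetminus R$. If $(f_i):U\to(\C^*)^r$ is proper, then $A$ is empty.

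\begin{de}
We set
\[
\begin{gathered}
M_*:=\varprojlim_kH^n(U;\cL_k),\qquad M_!:=\varprojlim_kH^n(Y\smallsetminus A,R;\cL_k),\\
\check M:=\varprojlim_kH^n(Y\smallsetminus R,A;\check\cL_k)(n),
\end{gathered}
\]
where relative cohomology means cohomology of the extension by zero from $U$. An index $\C$ denotes the limit of the complexifications. The group $G$ acts on it, semilinearly over $\C[[s]]$.
\end{de}

Each of these groups is computed by base change to $\Lambda$ of a finite complex of finite free $\Q[t^{\pm1}]$-modules, so it is a finitely generated $\Lambda$-module. By Poincar\'e--Lefschetz duality, $\check M$ is a twisted homology group. It is spanned by the \emph{twisted cycles}: chains loaded with branches of $\Phi$, which may run to $R$ but avoid $A\smallsetminus R$.

\begin{lemma}\label{pairing}
The map $M_!\to M_*$ becomes an isomorphism after inverting $\ell(\sigma)$. Cup product defines a $\C[[s]]$-bilinear and $G$-equivariant pairing
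\[\langle\ ,\ \rangle:\check M_\C\times M_{*,\C}\to\C[[s]][1/\ell],\]
which is perfect over $K$.
\end{lemma}

\begin{proof}
Let $\cL$ be the limit local system of $\Lambda$-modules and $j:U\to Y\smallsetminus A$ the inclusion. At a point of $D_a\subset R$, the stalk of the cone of $j_!\cL\to Rj_*\cL$ is the cohomology of a torus along one circle of which the monodromy is $e^{\pm\ell_a(\sigma)}$. It is killed by $e^{\ell_a(\sigma)}-1$, which is a unit times $\ell_a(\sigma)$. This proves the first assertion.

At level $k$, the groups $\check M$ and $M_!$ come from complexes of mixed Hodge modules on $Y$ whose stalks vanish along $A$ and along $R$ respectively. Cup product is thus a morphism of mixed Hodge structures with values in $H_c^{2n}(U,\Lambda/\mathfrak m^k)(n)=\Lambda/\mathfrak m^k$. We pass to the limit and invert $\ell$. Over $K$ we obtain the Poincar\'e--Lefschetz pairing of two dual local systems, which is perfect.
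\end{proof}

If $\gamma$ is a twisted cycle and $\omega$ is a regular $n$-form on $U$, then $\langle\gamma,\omega\rangle$ is the Laurent expansion of the regularised integral $\int_\gamma\Phi\omega$. A regular $n$-form $\nu$ on $Y\smallsetminus R$ also has a class in $\check M_\C$. In that case $\langle\nu,\omega\rangle$ is the twisted intersection number of K.~Cho and K.~Matsumoto \cite{CM}, normalised by $(2\pi i)^{-n}$.

\section{Coaction on Euler integrals}

We first lift the Laurent expansion of an Euler integral to a series of Hodge periods. We then compute its projection by means of the canonical form of the contour, and deduce the coaction formula.

\subsection{Lifting the Laurent expansion}

\begin{de}
For $\gamma\in\check M_\C$ and $\omega\in M_{*,\C}$ we set
\[\boxed{I(\gamma,\omega)(g):=\langle g^{-1}\gamma,\omega\rangle=g^{-1}\langle\gamma,g\omega\rangle.}\]
\end{de}

Some multiple $\ell^b\omega$ comes from $M_{!,\C}$. Each coefficient of $\ell^bI(\gamma,\omega)$ is then a matrix coefficient of one of the mixed Hodge structures whose limit is $\check M$. Hence $I(\gamma,\omega)\in\cP[[s]][1/\ell]$, and its numerical value is $\langle\gamma,\omega\rangle$. The lift is $\C[[s]]$-linear in $\omega$, and multiplying $\gamma$ by $t_i$ multiplies it by $e^{\mathbb Ls_i}$.

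\begin{lemma}\label{linear}
Let $(\omega_i)$ be elements of $M_{*,\C}$ which form a basis over $K$. For $u\in G^1$ write $u\omega=\sum_ix_i(u)\omega_i$ with $x_i(u)\in K$. Then, for all $g\in G$,
\[I(\gamma,\omega)(gu)=\langle g^{-1}\gamma,u\omega\rangle=\sum_iI(\gamma,\omega_i)(g)\,x_i(u).\]
\end{lemma}

\begin{proof}
The pairing is equivariant and $u$ acts trivially on its values, so $\langle u^{-1}g^{-1}\gamma,\omega\rangle=\langle g^{-1}\gamma,u\omega\rangle$.
\end{proof}

\subsection{The canonical form of a twisted cycle}

The groups $H^j(Y\smallsetminus R,A;\Q)(n)$ have degrees $\leq0$. By Deligne's theory, for $j=n$ the part of degree $0$ is the space of logarithmic forms
\[F^nH^n(Y\smallsetminus R,A;\C)=H^0(Y,\Omega^n_Y(\log R)).\]

\begin{de}
Let $\gamma\in\check M_\C$ and let $\bar\gamma\in H^n(Y\smallsetminus R,A;\C)(n)$ be the ordinary class obtained by setting $s=0$. The \emph{canonical form} $\Omega(\gamma)\in H^0(Y,\Omega^n_Y(\log R))$ is the component of degree $0$ of $\bar\gamma$.
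\end{de}

\begin{Rem}
At a point where $n$ components of $R$ meet, the iterated residue is a morphism to $\Q(0)$. It therefore takes the same value on $\Omega(\gamma)$ as on $\bar\gamma$, namely the iterated boundary of the contour, up to an orientation sign. When logarithmic forms are determined by these residues, $\Omega(\gamma)$ is the canonical form of positive geometry, in the formulation of \cite{BD3}. Our definition needs no such assumption.
\end{Rem}

\begin{proposition}\label{canonical}
The structure $\check M$ has degrees $\leq0$. The component of degree $0$ of $\gamma\in\check M_\C$ is the twisted class of $\Omega(\gamma)$. The coefficients of $I(\gamma,\omega)$ are effective, and
\[\boxed{\pr I(\gamma,\omega)(u)=\langle\Omega(\gamma),u\omega\rangle.}\]
\end{proposition}

\begin{proof}
The kernel of $\check\cL_k\to\Q$ is an iterated extension of variations $\Q(p)$ with $p\geq1$. All its cohomology groups on $(Y\smallsetminus R,A)$, twisted by $(n)$, thus have degrees $\leq-1$. By the long exact sequence, the source of
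\[H^n(Y\smallsetminus R,A;\check\cL_k)(n)\to H^n(Y\smallsetminus R,A;\Q)(n)\]
has no positive degree, and this map is bijective in degree $0$.

By (S2), the form $\Omega(\gamma)\otimes1$ defines a class in the step $F^0$ of the source, which is its part of degree $0$. This class and the component of degree $0$ of $\gamma$ have the same image, so they are equal. We let $k$ tend to infinity.

At each level $k$, it follows that $h(\lambda)^{-1}\gamma$ is a polynomial in $\lambda$ with constant term $\Omega(\gamma)$. Since $I(\gamma,\omega)(h(\lambda)u)=\langle h(\lambda)^{-1}\gamma,u\omega\rangle$, the last assertion follows.
\end{proof}

\subsection{The coaction formula}

\begin{theorem}\label{thEuler}
Let $\omega_1,\dots,\omega_m\in M_{*,\C}$ form a basis over $K$. Let $\gamma_1,\dots,\gamma_m$ be twisted cycles such that the matrix $C_{ji}=\langle\Omega(\gamma_j),\omega_i\rangle$ is invertible. Then, for every twisted cycle $\gamma$ and every $\omega\in M_{*,\C}$,
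\[\Delta I(\gamma,\omega)=\sum_{i,j}(C^{-1})_{ij}\;I(\gamma,\omega_i)\otimes\pr I(\gamma_j,\omega).\]
\end{theorem}

\begin{proof}
With the notation of Lemma \ref{linear}, Proposition \ref{canonical} gives
\[\pr I(\gamma_j,\omega)(u)=\sum_iC_{ji}\,x_i(u).\]
We solve for the $x_i(u)$ and substitute in Lemma \ref{linear}. The two sides then agree at every $(g,u)\in G\times G^1$. After clearing denominators, this is an equality in $(\cP\otimes\cA)[[s]]$.
\end{proof}

\begin{corollary}\label{span}
Cycles $\gamma_j$ as in the theorem exist if and only if logarithmic forms span $\check M_\C\otimes K$. This is the case if $U$ is affine, $A$ is empty and $H^n(U,\C)=F^nH^n(U,\C)$.
\end{corollary}

\begin{proof}
The map $\Omega$ is $\C$-linear, kills $\mathfrak m\check M_\C$, and sends the class of a logarithmic form to that form. The canonical forms of twisted cycles therefore span all logarithmic forms. The first assertion now follows from Lemma \ref{pairing}.

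If $U$ is affine, it has the homotopy type of a complex of dimension at most $n$, so $H^n$ commutes with base change. If moreover $A$ is empty, we get $\check M/\mathfrak m\check M=H^n(U,\Q)(n)$, and Nakayama's lemma gives the second assertion.
\end{proof}

\section{Coaction on Feynman integrals}

From now on there is a single exponent $s=\epsilon$, so $\sigma=2\pi i\epsilon$ and $K=\C((\epsilon))$. We first construct master integrands and contours without using canonical forms. We then show that for Feynman integrals they can be chosen compatibly with all contractions and all cuts.

\subsection{Pure classes and master contours}

\begin{de}
Let $M$ be a finitely generated $\Lambda$-module which is an inverse limit of $\Lambda$-modules of finite length in the category of mixed Hodge structures. We call $\sH=M_\C[1/\epsilon]$ a \emph{Hodge $K$-space}. A class $\omega\in\sH$ is \emph{pure} if it is fixed by every $h(\lambda)$, and $\sH^\circ$ denotes the space of pure classes. We say that $\sH$ is \emph{of Hodge--Tate type} if all pure classes have type $(0,0)$. For a $K$-linear form $\gamma$ on $\sH$ we set, as before,
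\[I(\gamma,\omega)(g):=g^{-1}\bigl(\gamma(g\omega)\bigr).\]
\end{de}

Each $M/\sigma^kM$ is a mixed Hodge structure, so $I(\gamma,\omega)\in\cP((\epsilon))$. If $\varphi$ is induced by a morphism of the underlying structures, then
\begin{equation}\label{functorial}
I(\gamma\circ\varphi,\omega)=I(\gamma,\varphi\omega).
\end{equation}
If $\omega$ is pure, right translation by $h(\lambda)$ multiplies the coefficient of $\epsilon^k$ in $I(\gamma,\omega)$ by $\lambda^k$. For polylogarithms this is the condition of uniform weight, as in the bases of J.~Henn \cite{Henn}.

\begin{lemma}\label{pure}
We have $\sH=\sH^\circ\otimes_\C K$. In particular $\sH\mapsto\sH^\circ$ is exact. If $\sH$ is of Hodge--Tate type, then the lattice $\sH^\circ[[\epsilon]]$ is defined over $\Lambda$, and $\sH^\circ$ inherits a functorial $\Q$-structure.
\end{lemma}

\begin{proof}
The torsion of $M$ is the kernel of a power of $\sigma$. Dividing by it, we may assume that $M$ is free. Lift a homogeneous basis of $M_\C/\epsilon M_\C$ to homogeneous elements $v_i\in M_\C$, of degrees $p_i$. Since $\epsilon$ has degree $-1$, the $\epsilon^{p_i}v_i$ form a basis of $\sH$ consisting of pure classes. A combination of them is pure only if its coefficients are constant.

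In the Hodge--Tate case, $\sH^\circ[[\epsilon]]$ is the step $W_0$ of the weight filtration, which is rational, and $\sH^\circ\simeq W_0/\sigma W_0$.
\end{proof}

\begin{proposition}\label{propmaster}
Let $(\omega_i)$ be a basis of $\sH^\circ$, and let $\gamma_j$ be linear forms on $\sH$ such that $\gamma_j(\omega_i)=\delta_{ij}+O(\epsilon)$. Then the coefficients of $I(\gamma_j,\omega)$ are effective and, for all $\gamma$ and $\omega$,
\[\Delta I(\gamma,\omega)=\sum_iI(\gamma,\omega_i)\otimes\pr I(\gamma_i,\omega).\]
\end{proposition}

\begin{proof}
Write $u\omega=\sum x_i(u)\omega_i$ for $u\in G^1$. As in Lemma \ref{linear},
\[I(\gamma,\omega)(gu)=\sum_iI(\gamma,\omega_i)(g)\,x_i(u).\]
Put $P_{ji}(\epsilon)=\gamma_j(\omega_i)$. Since $\omega_i$ is pure, $I(\gamma_j,\omega_i)(h(\lambda))=P_{ji}(\lambda\epsilon)$. Hence
\[I(\gamma_j,\omega)(h(\lambda)u)=\sum_iP_{ji}(\lambda\epsilon)\,x_i(u).\]
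Each coefficient of this series is a polynomial in $\lambda$, and its value at $\lambda=0$ is $x_j(u)$.
\end{proof}

For a smooth variety $X$ with an invertible function $f$, let $\sH^j(X)$ be the Hodge $K$-space given by $\varprojlim H^j(X,\cL_k)$. A \emph{rational contour} is a compact twisted $j$-cycle with coefficients in $\Q(t)$, viewed as a linear form on $\sH^j(X)$. A \emph{contour} is a complex linear combination of rational contours.

\begin{corollary}\label{cormaster}
Every basis $(\omega_i)$ of $\sH^j(X)^\circ$ admits contours $\gamma_i$ satisfying the hypothesis of Proposition \ref{propmaster}, and hence formula \eqref{master}. If $\sH^j(X)$ is of Hodge--Tate type and the basis is rational, the contours can be chosen rational. If $X$ is affine, each $\omega_i$ is represented by a regular form whose coefficients are Laurent polynomials in $\epsilon$.
\end{corollary}

\begin{proof}
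The field $\Q(t)$ is dense in $\Q((\sigma))$. Contours are thus dense in the dual of $\sH^j(X)$, and it suffices to approximate the dual basis. In the Hodge--Tate case, Lemma \ref{pure} shows that the dual basis is congruent modulo $\epsilon$ to a basis of the dual lattice defined over $\Lambda$. We approximate the latter by rational contours.

A pure class is a power of $\epsilon$ times an element of some step $F^p$. In the complex of (S2), the step $F^p$ consists in degree $q$ of logarithmic $q$-forms which are polynomials in $\epsilon$ of degree $\leq q-p$. This subcomplex does not depend on $k$ for $k$ large, and its hypercohomology is finite dimensional. So the element comes from the hypercohomology of $\Omega_X^\bullet[\epsilon]$. If $X$ is affine, the latter is computed by global sections.
\end{proof}

\subsection{Sectors and cuts}

We recall the representation of P.~Baikov \cite{Bai}. Take $L$ loop momenta and an orthonormal basis of the span of the external momenta, of dimension $J$. The scalar products of the loop momenta with each other and with this basis form a symmetric $L\times L$ matrix $x$ and an $L\times J$ matrix $y$. Let $\mathbb A^n$ be the space of pairs $(x,y)$ and put
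\[B:=\det(x-y\,{}^ty).\]
A \emph{family} is given by inverse propagators $z_e=l_e(x,y)+c_e+m_e^2$, for $e$ in a finite set $E$. The $l_e$ are independent linear forms, the $c_e$ depend on the external momenta, and the $m_e$ are the internal masses. Up to a normalising factor, which we omit, the integrals of the family in dimension $d=d_0-2\epsilon$ have integrands
\[B^{(d-L-J-1)/2}\;Q(x,y)\prod_{e\in E}z_e^{-a_e}\;dx\,dy,\]
with $d_0,a_e\in\Z$ and $Q$ a polynomial. To absorb half-integer powers we work on the smooth affine variety $V=\{w^2=B,\ w\neq0\}$, with $f=1/B$. The divisors $Z_e=\{z_e=0\}$ cross normally in $V$.

\begin{de}
For $T\subset S\subset E$ we set
\[X_S^T:=\bigcap_{e\in T}Z_e\smallsetminus\bigcup_{e\in S\smallsetminus T}Z_e,\qquad\sH_S^T:=\sH^{n-|T|}(X_S^T)(-|T|).\]
The space $\sH_S:=\sH_S^\emptyset$ is the \emph{sector} $S$. It consists of the integrands of the graph in which the edges outside $S$ are contracted. A \emph{cut of $T$} is the composite of the iterated residue $\sH_E\to\sH_E^T$ with a contour on $X_E^T$. In other words, it is integration over a tube around the propagators of $T$.
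\end{de}

Consider the condition
\begin{equation}\tag{V}\label{V}
\sH^j(X_T^T)=0\quad\text{for all }T\subset E\text{ and all }j\neq n-|T|.
\end{equation}

\begin{lemma}\label{gysin}
Under condition \eqref{V}, we have $\sH^j(X_S^T)=0$ for $j\neq n-|T|$. For $e\in S\smallsetminus T$, restriction and residue give an exact sequence
\begin{equation}\label{ses}
0\to\sH^T_{S\smallsetminus e}\to\sH_S^T\to\sH_S^{T\cup e}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The variety $X_S^T$ is the complement of the smooth divisor $X_S^{T\cup e}$ in $X^T_{S\smallsetminus e}$. The Gysin sequences for the $\cL_k$ consist of finite dimensional mixed Hodge structures, so their limit is exact. We invert $\epsilon$ and conclude by induction on $|S\smallsetminus T|$.
\end{proof}

\subsection{Vanishing for general masses}

\begin{proposition}\label{vanishing}
Fix the external momenta. Condition \eqref{V} holds for all $(m_e^2)$ outside a proper algebraic subset of $\C^E$.
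\end{proposition}

\begin{proof}
Choose $\alpha\in\C$ with $e^{2\pi i\alpha}$ transcendental. Sending $t$ to $e^{-2\pi i\alpha}$ embeds $\Q(t)$ in $\C$. It is therefore enough to prove the vanishing for the local system defined by $B^\alpha$. Its direct image from $V$ to $\mathbb A^n\smallsetminus\{B=0\}$ is the sum of the local systems defined by $B^\alpha$ and $B^{\alpha+1/2}$. The two exponents are treated in the same way, so we consider only
\[\cF=\C[x,y][1/B]\,B^\alpha.\]

Let $l_T=(l_e)_{e\in T}:\mathbb A^n\to\C^T$. The de Rham complex of $\cF$ relative to $l_T$ is the Koszul complex of $n-|T|$ independent constant vector fields. These form a regular sequence in the ring of differential operators with constant coefficients, and $\cF$ is flat over this ring by Proposition \ref{flat}. The complex thus has a single cohomology module $\mathcal H$, in degree $n-|T|$.

The module $\mathcal H$ is a direct image of a holonomic $\mathcal D$-module, so it is locally free on a dense open subset of $\C^T$. The terms of the relative complex are flat over $\C^T$. Over this open subset, the de Rham cohomology of each fibre is therefore concentrated in degree $n-|T|$. By Deligne's comparison theorem for regular connections \cite[II.6.2]{Del}, the same holds for the cohomology of the local system. Finally, $X_T^T$ lies over the fibre of $l_T$ at $(-c_e-m_e^2)_{e\in T}$.
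\end{proof}

\subsection{Nearby cycles at special masses}

Without \eqref{V}, the sequences \eqref{ses} need not be exact. If a non-zero class of $\sH_E$ comes from two disjoint sectors, for instance, then it is killed by the cuts of every non-empty set. We restore exactness by approaching the given masses.

Replace $m_e^2$ by $m_e^2+\tau v_e$, where the line so obtained is not contained in the subset of Proposition \ref{vanishing}. We get smooth affine morphisms $p:\mathcal X_S^T\to\mathbb A^1$. By generic topological triviality \cite{Ver} and (S1), the sheaves $R^jp_*\cL_k$ are admissible variations on a dense open subset of $\mathbb A^1$ which does not depend on $k$.

Take $j=n-|T|$ and twist by $(-|T|)$. As $k$ varies, the limit mixed Hodge structures at $\tau=0$ define a Hodge $K$-space. Its underlying space is that of $\sH_S^T$ at a small $\tau>0$. Write its monodromy as $\rho\,e^N$, with $\rho$ of finite order and $N$ nilpotent at each level $k$.

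\begin{de}
We denote by $\Psi_S^T$ the generalised eigenspace of this monodromy for the eigenvalue $1$, and put $\Psi_S:=\Psi_S^\emptyset$. A \emph{limit cut of $T$} is the restriction to $\Psi_E$ of a cut of $T$ at a small $\tau>0$.
\end{de}

We have $\Psi_S^T=\ker(\rho-1)\cap\ker N^b$ for $b$ large, so this is again a Hodge $K$-space. Passing to it discards the parts of the integrals which behave like $\tau^{c\epsilon}$ with $c\neq0$, as one does in dimensional regularisation.

\begin{proposition}\label{special}
For arbitrary masses, the $\Psi_S^T$ form exact sequences of the type \eqref{ses}. There are surjective morphisms of Hodge $K$-spaces
\[\boxed{\spe:\Psi_S\to\sH_S,}\]
compatible with the inclusions of subsets $S$, where $\sH_S$ is taken at $\tau=0$.
\end{proposition}

\begin{proof}
The Gysin maps are morphisms of variations, and hence of their limits. Exactness can be checked on the underlying spaces, where it is Lemma \ref{gysin} at a small $\tau>0$. It is preserved by taking a generalised eigenspace.

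Now let $T=\emptyset$ and $\mathcal M=Rp_*\cL_k[n+1]$. Since $p$ is affine, $\mathcal M$ has perverse degrees $\leq0$, and so has $\phi_1\mathcal M$. By (S3) we obtain a surjection
\[H^0(\psi_1\mathcal M)(-1)\to H^1(i^!\mathcal M)\]
which kills the image of $N$. Its source is the unipotent part of the limit of $R^np_*\cL_k$, twisted by $(-1)$. The functor $i^!$ commutes with $Rp_*$, and the fibre $X_S^\emptyset$ over $0$ is a smooth divisor. So the target is $H^n(X_S^\emptyset,\cL_k)(-1)$.

We remove the twist and compose with the projection onto the unipotent part. All the spaces are finite dimensional, so the map remains surjective in the limit over $k$. We then invert $\epsilon$. The resulting surjection is invariant under monodromy, so its restriction to $\Psi_S$ is still surjective. The construction commutes with restriction to an open subset.
\end{proof}

\subsection{The diagrammatic coaction}

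\begin{theorem}\label{thFeynman}
Consider a family of Feynman integrals with any number of loops.
\begin{enumerate}
\item Assume \eqref{V}, which holds for general internal masses. There are subsets $S(i)\subset E$, pure classes $\omega_i\in\sH_{S(i)}$ and cuts $\gamma_i$ of $S(i)$ with the following properties. The $\omega_i$ with $S(i)\subset S$ form a basis of $\sH_S$ for every $S$. We have $\gamma_j(\omega_i)=\delta_{ij}+O(\epsilon)$. For every linear form $\gamma$ on $\sH_E$ and every $\omega\in\sH_S$,
\[\Delta I(\gamma,\omega)=\sum_{S(i)\subset S}I(\gamma,\omega_i)\otimes\pr I(\gamma_i,\omega).\]
If $\sH_E$ is of Hodge--Tate type, the cuts can be chosen rational.
\item For arbitrary masses, the same assertions hold with $\Psi$ in place of $\sH$ and limit cuts in place of cuts. Every $\omega\in\sH_S$ is equal to $\spe\widetilde\omega$ for some $\widetilde\omega\in\Psi_S$. For any such $\widetilde\omega$ and every linear form $\gamma$ on $\sH_E$,
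\[\Delta I(\gamma,\omega)=\sum_{S(i)\subset S}I(\gamma,\spe\omega_i)\otimes\pr I(\gamma_i,\widetilde\omega).\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{gysin} and \ref{pure}, the spaces $(\sH_S^T)^\circ$ satisfy the hypothesis of Lemma \ref{basis}. Let $(\omega_i)$ be the basis given by that lemma, and fix $j$. The iterated residue $\sH_E\to\sH_E^{S(j)}$ kills the $\omega_i$ with $S(j)\not\subset S(i)$. It maps the others to a basis of $(\sH_E^{S(j)})^\circ$. Corollary \ref{cormaster}, whose proof is unaffected by a Tate twist, gives a contour on $X_E^{S(j)}$ with values $\delta_{ij}+O(\epsilon)$ on this basis. Let $\gamma_j$ be the corresponding cut. Then $\gamma_j(\omega_i)=\delta_{ij}+O(\epsilon)$ for all $i$, and Proposition \ref{propmaster} applies.

If $S(i)\not\subset S$, the iterated residue along $S(i)$ kills $\sH_S$. Hence $I(\gamma_i,\omega)=0$ by \eqref{functorial}, which gives the stated range of summation.

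If $\sH_E$ is of Hodge--Tate type, so are its subquotients $\sH_S^T$. We can then apply Lemma \ref{basis} to the $\Q$-structures of Lemma \ref{pure} and use rational contours. This proves (1).

The argument uses only the exact sequences \eqref{ses} and the density of contours in the dual spaces. Both hold for $\Psi$: the first by Proposition \ref{special}, the second by restriction to a direct summand. We apply the resulting formula to $\gamma\circ\spe$ and $\widetilde\omega$, and use \eqref{functorial}. This proves (2).
\end{proof}

The involution $w\mapsto-w$ acts on all the objects above. The theorem therefore also holds separately for integer and for half-integer powers of $B$.

\appendix

\section{Systems of short exact sequences}

We record here the linear algebra used for the sectors. The lemma is a form of the compatibility of subobjects considered by M.~Saito in \cite[\S1.1]{Sai88}.

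\begin{lemma}\label{basis}
Let $V_S^T$, for $T\subset S\subset E$, be finite dimensional vector spaces. Suppose given, for $e\in S\smallsetminus T$, exact sequences
\[0\to V^T_{S\smallsetminus e}\to V_S^T\to V_S^{T\cup e}\to0\]
whose maps commute with one another up to sign. For each $S$, lift a basis of $V_S^S$ to $V_S^\emptyset$. Let $(v_i)$ be the family of all these vectors, and let $S(i)$ be the subset from which $v_i$ comes. Fix $T\subset S$ and consider the $v_i$ with $S(i)\subset S$. Those with $T\subset S(i)$ map to a basis of $V_S^T$, and the others map to zero.
\end{lemma}

\begin{proof}
The lifts exist because $V_S^\emptyset\to V_S^S$ is a composite of surjections. If $e\in T\smallsetminus S(i)$, then $v_i$ comes from $V^\emptyset_{S\smallsetminus e}$, so its image in $V_S^T$ is zero.

For the other assertion we argue by induction on $|S\smallsetminus T|$. It holds by construction if $S=T$. Otherwise pick $e\in S\smallsetminus T$. Among the vectors with $T\subset S(i)\subset S$, those with $e\notin S(i)$ give a basis of $V^T_{S\smallsetminus e}$, and the others give a basis of $V_S^{T\cup e}$. We conclude by the exact sequence.
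\end{proof}

\section{Flatness of the Baikov module}

The following proposition is an algebraic form of the passage from Baikov variables to Schwinger parameters. Let $\partial$ be the symmetric matrix with entries $\frac12(1+\delta_{ij})\,\partial/\partial x_{ij}$. The $GL_L$-module $\C[x]$ is the direct sum of irreducible modules $V_\lambda$ of highest weights $2\lambda$, where $\lambda$ runs over the partitions with at most $L$ parts. The Capelli identity for symmetric matrices \cite{HU} says that $\det x\,\det\partial$ acts on $V_\lambda$ by
\[\prod_{i=1}^L\Bigl(\lambda_i+\frac{L-i}2\Bigr).\]

\begin{proposition}\label{flat}
If $2\alpha\notin\Z$, then $\cF=\C[x,y][1/B]\,B^\alpha$ is flat over the ring $\C[\partial,\partial_y]$ of differential operators with constant coefficients.
\end{proposition}

\begin{proof}
Let $\cF_0=\C[x][1/\det x](\det x)^\alpha$. It is the direct sum of the $V_\lambda(\det x)^\alpha$, where $\lambda$ now runs over the non-increasing sequences in $\Z^L$. On such a summand, $\det x\,\det\partial$ acts by $\prod_i(\lambda_i+\alpha+(L-i)/2)$. Indeed, this identity is polynomial in $\alpha$ and holds when $\alpha$ is a large integer. The scalar is not zero, so $\det\partial$ is bijective on $\cF_0$. Thus $\cF_0$ is a module over $\mathcal R=\C[\partial][1/\det\partial]$.

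Let $GL_L$ act on $\cF_0$ through the factor $\C[x][1/\det x]$. On this factor the matrix $\partial$ acts by $\partial+\alpha x^{-1}$, which is equivariant. So $\cF_0$ is an equivariant quasi-coherent sheaf on $\operatorname{Spec}\mathcal R$, the space of invertible symmetric matrices. This space is homogeneous. Hence $\cF_0$ is a filtered union of locally free submodules, and is flat over $\mathcal R$.

The change of variables $x\mapsto x-y\,{}^ty$ identifies $\cF$ with $\cF_0\otimes_{\mathcal R}\mathcal R[y]$. The matrix of operators $\partial_y$ then acts on the second factor by
\[b=\partial_y-2\,\partial\cdot y .\]
The entries of $b$ are commuting $\mathcal R$-linear operators, and the matrix $\partial$ is invertible over $\mathcal R$. Filtering by the degree in $y$, we see that $\mathcal R[y]$ is free of rank one over $\mathcal R[b]$. So $\cF\simeq\cF_0\otimes_{\mathcal R}\mathcal R[b]$ is flat over $\mathcal R[b]$, which is a localisation of $\C[\partial,b]$.
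\end{proof}

\end{document}
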